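\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\lra}{\longrightarrow}

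\title{A Local Inversion Theorem for Fourier-Mukai Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study transforms between varieties with trivial canonical bundle which are
fully faithful at each point separately, with no orthogonality assumed between
distinct points. Such a transform has a positive integer degree and multiplies
Euler numbers as a covering does. If the parameter space is Calabi-Yau and the
objects are distinct up to shift, then the degree is one and the general object
is orthogonal to all the others. Up to dimension four we deduce an inversion
theorem. This extends Mukai's theorem on K3 surfaces to Calabi-Yau fourfolds: a
fine moduli space of stable sheaves which is itself a Calabi-Yau fourfold gives
a derived equivalence if and only if one of its sheaves has an Ext algebra
generated in degree one. An example shows that the hypothesis on the moduli
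space is needed, and disproves a conjecture of Maciocia as originally stated.
\end{abstract}

\maketitle

\section*{Introduction}
The Fourier inversion formula makes two assertions about the integral of
$\exp(2\pi i\langle x,y-y'\rangle)$ over $x$. It has the correct singularity
along $y=y'$, and it vanishes elsewhere. The transforms of derived categories
which began with Mukai's paper \cite{Muk1} behave in the same way. By the
criterion of Bondal and Orlov (\cite{BO}, \cite{Br}), a family of objects $P_y$
on $X$, parametrised by $Y$, gives a fully faithful functor $D(Y)\to D(X)$
exactly when each $\Ext^*(P_y,P_y)$ has the correct form and
$\Ext^*(P_y,P_{y'})=0$ for $y\neq y'$. The first condition concerns one object
at a time. The second, orthogonality, is global.

Mukai observed in \cite{Muk2} that orthogonality is automatic for a
two-dimensional moduli space of stable sheaves on a K3 surface. Stability and
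Serre duality remove $\Ext^0$ and $\Ext^2$, and Riemann-Roch then removes
$\Ext^1$. Maciocia \cite[\S5]{Mac} asked when a moduli space gives an invertible
transform in higher dimensions, where this count is no longer enough. He made
orthogonality a hypothesis, under the name of \emph{strong} universality. He
also conjectured that, if $X$ has trivial canonical bundle and $Y$ is a fine
projective moduli space of the same dimension, then the universal sheaf is
\emph{bi-universal}, that is, it exhibits $X$ as a moduli space of simple
sheaves on $Y$ \cite[Conjecture 8.3]{Mac}.

The closest earlier results are those of Bridgeland and Maciocia \cite{BM} and
Bridgeland, King and Reid \cite{BKR}. They obtain an equivalence of $n$-folds
once the non-orthogonal pairs are known to form a set of dimension at most
$n+1$, and they take this bound from a fibration or a birational contraction.
Their method also proves that the moduli space is smooth, which we shall have to
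assume. See \cite{Par} for the relation with generic vanishing, and \cite{LB}
for a recent four-dimensional example in which both conditions are verified by
hand.

We shall ask instead how far the local condition by itself forces the global
one. In every dimension we show that it gives the transform a degree
(Theorem~\ref{t:degree}) and that, if $Y$ is Calabi-Yau, it implies
orthogonality for the general member of the family (Theorem~\ref{t:generic}). In
dimension at most four we obtain the full inversion theorem
(Theorem~\ref{t:inversion}), with no fibration and no prior bound on the
non-orthogonal pairs. For moduli spaces it is then enough to examine a single
sheaf (Theorem~\ref{t:mukai}). This answers Maciocia's question for Calabi-Yau
moduli spaces of stable sheaves up to dimension four. Example~\ref{e:counter}
shows that his conjecture is false in general, and section~\ref{s:applics} gives
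applications to deformations and to fibrations. In dimension five and above we
prove the inversion theorem only under a restriction on the Betti numbers of
$Y$. The general case remains open.

\begin{notation}
Throughout, $X$ and $Y$ are smooth connected complex projective varieties of the
same dimension $n\geq1$, with nowhere vanishing holomorphic $n$-forms $\sigma_X$
and $\sigma_Y$. We say that $Y$ is \emph{Calabi-Yau} if, in addition,
$H^i(Y,\OO_Y)=0$ for $0<i<n$. We write $D(X)$ for the bounded derived category
of coherent sheaves and $e(X)$ for the topological Euler number.

Fix $P\in D(X\times Y)$. Let $\Phi:D(Y)\to D(X)$ be the transform with kernel
$P$ and put $P_y=\Phi(\OO_y)$. The transform $\Psi:D(X)\to D(Y)$ with kernel
$P^\vee[n]$ is both left and right adjoint to $\Phi$. We identify transforms
with their kernels, so that $\Id=\OO_\Delta$ and composition is convolution. The
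adjunctions hold at the level of kernels \cite{CW}. A kernel $K$ acts on
cohomology through its Mukai vector $v(K)=\ch(K)\sqrt{\td}$. This action $K^H$
is rational, is compatible with composition and with Mukai vectors, and
preserves $p-q$ in the Hodge decomposition \cite[\S5.2]{Huy}.
\end{notation}

\section{The defect of a transform}
Complete the unit of adjunction to a triangle
$$\OO_\Delta\stackrel{\eta}{\lra}\Psi\Phi\lra N$$
in $D(Y\times Y)$. We call $N$ the \emph{defect} of $\Phi$ and write $W$ for its
support. For any kernel $K$ on $Y\times Y$, the complex $K(\OO_y)$ is the
derived restriction of $K$ to $\{y\}\times Y$. Hence $(y,y')$ lies in the
support of $K$ if and only if $\Ext^*(\OO_{y'},K(\OO_y))\neq0$, or equivalently
$\Ext^*(K(\OO_y),\OO_{y'})\neq0$.

\begin{prop}\label{p:defect}
{\rm(i)} A pair $(y,y')$ lies outside $W$ if and only if the map
\begin{equation}\label{eq:ext}
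\Phi:\Ext^*(\OO_{y'},\OO_y)\lra\Ext^*(P_{y'},P_y)
\end{equation}
is bijective. The set $W$ is symmetric in the two factors.\\
{\rm(ii)} $\Phi$ is an equivalence if and only if $W$ is empty.\\
{\rm(iii)} If $(y,y)\notin W$ for some $y$, then
$\Psi\Phi\cong\OO_\Delta\oplus N$ and $\Phi$ is faithful.
\end{prop}
\begin{proof}
If we evaluate $\eta$ on $\OO_y$ and apply $\Ext^*(\OO_{y'},-)$, we obtain
\eqref{eq:ext}. This gives the first part of (i), and the symmetry follows from
Serre duality on $X$. Next, $W$ is empty exactly when $\Phi$ is fully faithful.
As the canonical bundles are trivial and the dimensions agree, $\Phi$ is then an
equivalence \cite[Theorem 1.1]{Br}.

For (iii), let $\epsilon:\Psi\Phi\to\OO_\Delta$ be the counit of the other
adjunction. Evaluating it on $\OO_y$ and applying $\Ext^*(-,\OO_y)$ again gives
\eqref{eq:ext}, with $y'=y$. So $\eta$ and $\epsilon$ are both isomorphisms near
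$(y,y)$, and $\epsilon\eta\in\Hom(\OO_\Delta,\OO_\Delta)=\C$ is non-zero. Thus
the identity is a direct summand of $\Psi\Phi$, and $\Phi$ is faithful.
\end{proof}

\begin{dfn}
We say that $\Phi$ is \emph{of local type} if $W\cap\Delta=\emptyset$. In other
words, $\bigwedge^*T_yY=\Ext^*(\OO_y,\OO_y)\to\Ext^*(P_y,P_y)$ is bijective for
every $y$. We say that $P$ is \emph{separating} if $\Ext^i(P_y,P_{y'})=0$
whenever $i\leq0$ and $y\neq y'$.
\end{dfn}
A flat family of pairwise non-isomorphic stable sheaves is separating. The next
proposition is a form of the estimate used in \cite{BM} and \cite{BKR}, together
with the case of equality.

\begin{prop}\label{p:bound}
Suppose that $\Phi$ is of local type and $P$ is separating. Then every
irreducible component of $W$ has dimension at least $n+2$. If $W$ is non-empty
and has dimension exactly $n+2$, then $N^H\neq0$.
\end{prop}
\begin{proof}
Let $(y,y')\in W$. Then $y\neq y'$, and so the derived fibre of $N$ at this
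point is $\R\Hom(P_{y'},P_y)[n]$. By hypothesis and Serre duality, its
cohomology lies in degrees $1-n,\ldots,-1$. Hence $N$ is represented near this
point by a complex of free modules in those degrees.

Localise at the generic point of a component $V$ of $W$, of codimension $c$. We
obtain a free complex of length at most $n-2$ over a regular local ring of
dimension $c$, whose cohomology is non-zero and of finite length. If $c\geq n-2$,
the acyclicity lemma \cite{PS} shows that the complex is a resolution of its
cohomology in degree $-1$. That module has projective dimension $c$, and so
$c=n-2$. This proves the bound.

If every component has codimension $n-2$, the same argument gives
$\ch_{n-2}(N)=-\sum m_V[V]$ with all $m_V>0$. This class has non-zero degree
with respect to a polarisation. So $v(N)\neq0$, and $N^H\neq0$ by the K\"unneth
formula and Poincar\'e duality.
\end{proof}

\section{Transforms of Local Type}
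In this section we show that a transform of local type acts on cohomology in the
manner of an unramified covering. Put
$\HH^*(X)=\Ext^*_{X\times X}(\OO_\Delta,\OO_\Delta)$. We need two known facts.

The first is that a kernel induces a map on Hochschild homology \cite{CW}. The
forms $\sigma_X$ and $\sigma_Y$ identify $\HH_{n-i}$ with $\HH^i$, and the
definition then reads
\begin{equation}\label{eq:push}
\Psi_*(b)=\alpha_2\circ(\Psi b\Phi)\circ\alpha_1,\qquad
\Phi_*(a)=\beta_2\circ(\Phi a\Psi)\circ\beta_1,
\end{equation}
for $b\in\HH^*(X)$ and $a\in\HH^*(Y)$. Here
$$\Id_Y\stackrel{\alpha_1}{\lra}\Psi\Phi\stackrel{\alpha_2}{\lra}\Id_Y
\qquad\text{and}\qquad
\Id_X\stackrel{\beta_1}{\lra}\Phi\Psi\stackrel{\beta_2}{\lra}\Id_X$$
are units and counits of adjunctions between $\Phi$ and $\Psi$. Their
normalisation will not matter. The composites $\alpha=\alpha_2\alpha_1$ and
$\beta=\beta_2\beta_1$ are complex numbers.

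The second is a theorem of Macr\`\i\ and Stellari \cite[Theorem 1.2]{MS}. There
are isomorphisms $\HH_i\cong\bigoplus_{p-q=i}H^{p,q}$ which carry $K_*$ to $K^H$
for every kernel $K$ between smooth complex projective varieties.

\begin{lemma}\label{l:split}
We have $\Psi^H(\sigma_X)\neq0$ if and only if $\alpha\neq0$. In that case
$\Phi$ is faithful.
\end{lemma}
\begin{proof}
The element $1\in\HH^0(X)$ corresponds to a generator of $H^{n,0}(X)$, and
$\Psi_*(1)=\alpha$. If $\alpha\neq0$ then $\Id_Y$ is a direct summand of
$\Psi\Phi$.
\end{proof}
The numbers $\alpha$ and $\beta$ are quantum dimensions, and their use to split
a unit is familiar from the work of Carqueville and Runkel \cite{CR}.

\begin{thm}\label{t:degree}
Suppose that $\Phi$ is of local type. Then there is a positive integer $d$ such
that $\Phi^H\Psi^H=d\cdot\Id$ on $H^*(X,\C)$. Moreover, $e(Y)=d\,e(X)$.
\end{thm}
\begin{proof}
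We have $\Psi\Phi=\OO_\Delta\oplus N$, and the two summands have disjoint
supports. By adjunction,
$$\Ext^*(P,P)\cong\Ext^*(\OO_\Delta,\Psi\Phi)=\HH^*(Y),$$
and the inverse of this isomorphism is $a\mapsto\Phi a$. So for each
$b\in\HH^*(X)$ there is a unique $\theta(b)\in\HH^*(Y)$ with
$b\Phi=\Phi\theta(b)$. Substitute this in both parts of \eqref{eq:push}.
Hochschild classes commute with morphisms of kernels, and so
$$\Psi_*(b)=\alpha\,\theta(b),\qquad\Phi_*(\theta(b))=\beta\,b.$$
Hence $\Phi^H\Psi^H$ is multiplication by $d=\alpha\beta$. It preserves the
non-zero finitely generated group of Mukai vectors in $H^*(X,\Q)$, and so $d$ is
an integer.

The spaces $\Hom(\OO_\Delta,\Psi\Phi)$ and $\Hom(\Psi\Phi,\OO_\Delta)$ are
spanned by the inclusion and the projection. Since $\alpha_1$ and $\alpha_2$ are
non-zero, it follows that $\alpha\neq0$. By Lemma~\ref{l:split},
$\tau=\Psi^H(\sigma_X)$ is a non-zero holomorphic $n$-form. The classes $v(P)$
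and $v(P^\vee[n])$ have the same component of degree $2n$, and only this
component acts on $H^{n,0}$ and $H^{0,n}$. The projection formula now gives
$$\int_Y\tau\wedge\bar\tau=\int_X\sigma_X\wedge\Phi^H(\bar\tau)
=d\int_X\sigma_X\wedge\bar\sigma_X,$$
so that $d>0$.

Finally, by the Lefschetz formula the supertrace of $N^H$ is $\int_\Delta v(N)$.
This is zero because $N$ vanishes near $\Delta$. So $\Psi^H\Phi^H$ has
supertrace $e(Y)$. This equals the supertrace of $\Phi^H\Psi^H$, which is
$d\,e(X)$.
\end{proof}
\begin{dfn}
We call $d$ the \emph{degree} of $\Phi$.
\end{dfn}

\section{Correspondences which avoid the diagonal}
We now bring in the Calabi-Yau condition. It is used through the following
consequence of the holomorphic Lefschetz formula. The proof follows the
treatment of that formula in \cite[\S3.4]{GH}. Let $p_1,p_2:Y\times Y\to Y$ be
the projections.

\begin{lemma}\label{l:lefschetz}
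Let $Y$ be Calabi-Yau, and let $V\subset Y\times Y$ be an irreducible closed
subvariety with $p_1(V)=Y$ and $\dim V>n$. Then $V$ meets the diagonal.
\end{lemma}
\begin{proof}
Let $H\subset Y$ be an ample divisor. Every fibre of $p_1|_V$ has positive
dimension and so meets $p_2^{-1}(H)$. Hence $V\cap p_2^{-1}(H)$ contains an
irreducible closed $n$-dimensional subvariety $\Gamma$ which $p_1$ maps onto
$Y$, say with degree $m>0$.

The bundle $p_2^*\omega_Y$ is a direct summand of $\Omega^n_{Y\times Y}$. Let
$\gamma\in H^n(Y\times Y,p_2^*\omega_Y)$ be the corresponding component of the
class $[\Gamma]\in H^n(\Omega^n_{Y\times Y})$. Since $Y$ is Calabi-Yau, the
K\"unneth formula gives
$$\gamma=a\,p_2^*\mu+b\,p_1^*\bar\sigma_Y\wedge p_2^*\sigma_Y,$$
where $a,b\in\C$ and $\mu\in H^n(\omega_Y)$ is the class of a point. Pair
$[\Gamma]$ with $p_1^*\mu$ and with $p_1^*\sigma_Y\wedge p_2^*\bar\sigma_Y$. In
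both cases only $\gamma$ contributes. The first pairing gives $a=m$. The second
gives $b=0$, because $p_2(\Gamma)$ has dimension less than $n$ and so
$p_2^*\bar\sigma_Y$ vanishes on $\Gamma$. Therefore
$\gamma|_\Delta=m\mu\neq0$.

On the other hand, $[\Gamma]$ is represented by the current of integration over
$\Gamma$. So $[\Gamma]$, and hence $\gamma$, restricts to zero in the Dolbeault
cohomology of the complement of $\Gamma$. This complement cannot then contain
$\Delta$.
\end{proof}

\begin{thm}\label{t:generic}
Let $Y$ be Calabi-Yau, of any dimension, and let $\Phi$ be of local type.
Suppose that $P_{y'}$ is never isomorphic to a shift of $P_y$ for $y'\neq y$.
Then there is a closed subset $Z\subsetneq Y$ such that
$$\Ext^*(P_y,P_{y'})=0$$
for all $y\neq y'$ which do not both lie in $Z$. Furthermore,
$\Phi^H\Psi^H=\Id$ and $e(X)=e(Y)$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:lefschetz}, a component of $W$ which maps onto $Y$ has dimension
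$n$. So there is a dense open set $U\subset Y$ such that $\Psi(P_y)$ has finite
support for all $y\in U$. Suppose that $y\in U$ and $(y,y')\in W$. Let $F\neq0$
be the direct summand of $\Psi(P_y)$ supported at $y'$. Its inclusion is adjoint
to a map $\Phi(F)\to P_y$, whose cone we denote by $C$.

The complexes supported at $y'$ are generated by $\OO_{y'}$, and so $\Phi$ is
fully faithful on them. Thus in the sequence
$$\Ext^*(F,F)\lra\Ext^*(\Phi F,\Phi F)\lra\Ext^*(\Phi F,P_y)=\Ext^*(F,F),$$
whose composite is the identity, both maps are bijective. It follows that
$\Ext^*(\Phi F,C)=0$. By Serre duality $\Ext^*(C,\Phi F)=0$ as well, and so
$P_y\cong\Phi(F)\oplus C$. But $\Hom(P_y,P_y)=\C$ and $\Phi(F)\neq0$, so that
$C=0$.

Now $F$ is supported at one point, $\Hom(F,F)=\C$ and $\Ext^i(F,F)=0$ for $i<0$.
Such a complex is a shift of $\OO_{y'}$ \cite[Lemma 4.5]{Huy}. So $P_y$ is a
shift of $P_{y'}$, which is excluded since $y'\neq y$.

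We conclude that $Z=p_1(W)$ is disjoint from $U$. By symmetry
$W\subset Z\times Z$, which is the first assertion. For $y\in U$ we have
$\Psi(P_y)=\OO_y$. Hence $v(P_y)$ is non-zero and is fixed by $\Phi^H\Psi^H$. So
the degree is one, and the rest follows from Theorem~\ref{t:degree}.
\end{proof}

\begin{cor}
If, in addition, $Y$ has no rational cohomology in odd degrees, then $\Phi^H$ is
an isomorphism.
\end{cor}
\begin{proof}
It is surjective, it preserves parity, and $e(X)=e(Y)$.
\end{proof}

\section{The Inversion Theorem}
\begin{thm}\label{t:inversion}
Let $Y$ be Calabi-Yau and let $P$ be separating. Assume that either\\
{\rm(i)} $n\leq4$, or\\
{\rm(ii)} $b_k(Y)=b_k(\mathbb{P}^n)$ for all $k\neq n$.\\
Then $\Phi$ is an equivalence if and only if it is of local type.
\end{thm}
\begin{proof}
An equivalence is certainly of local type. Suppose, conversely, that $\Phi$ is
of local type and that $W\neq\emptyset$. By Proposition~\ref{p:bound}, every
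component of $W$ has dimension at least $n+2$.

(i) An isomorphism $P_{y'}\cong P_y[k]$ would give a non-zero Ext group of
degree $-|k|$ in one direction or the other. As $P$ is separating, this is
impossible for $y\neq y'$, and Theorem~\ref{t:generic} applies. So
$W\subset Z\times Z$ with $\dim Z\leq n-1$, and therefore $n+2\leq2n-2$. This
forces $n=4$. It also forces each component of $W$ to be a product $D\times D'$
of prime divisors. Since $W$ avoids the diagonal, $D\cap D'=\emptyset$.

We compute the ordinary trace of $N^H$ on $H^*(Y,\C)$ in two ways. By filtering
the cohomology sheaves of $N$, we can write its class in the Grothendieck group
as $\sum\pm[F_j]$, where each $F_j$ is a sheaf supported in a single component
$D\times D'$. The convolution of $F_j$ with itself is the direct image of a
complex supported in
$$D\times(D'\cap D)\times D'=\emptyset.$$
So $(F_j^H)^2=0$ and $F_j^H$ has trace zero. Hence $N^H$ has trace zero.

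On the other hand, $\Phi^H\Psi^H=\Id$ by Theorem~\ref{t:generic}. It follows that
$$-N^H=\Id-\Psi^H\Phi^H$$
is idempotent, so that its trace is its rank. Therefore $N^H=0$. Since
$\dim W=6=n+2$, this contradicts Proposition~\ref{p:bound}.

(ii) Let $h$ be an ample class and put $h_i=p_i^*h$. The hypothesis says that
$H^*(Y,\Q)$ is spanned by the powers of $h$ and the primitive classes of degree
$n$. The latter are killed by $h$. A component $V$ of $W$ has codimension $c<n$,
and we can write
$$[V]=\sum_i a_i\,h_1^ih_2^{c-i}+\rho,$$
where each K\"unneth term of $\rho$ has a primitive factor of degree $n$.
Intersecting with $h_1^{n-i}h_2^{n-c+i}$ shows that the $a_i$ are non-negative
and not all zero. But then
$$\int_\Delta[V]\,h^{n-c}=\Bigl(\sum_i a_i\Bigr)\int_Yh^n>0,$$
and $V$ meets the diagonal, a contradiction.
\end{proof}

\section{Bi-universal sheaves}
We can now return to moduli spaces. In this section $Y$ is a smooth projective
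connected component of the moduli scheme of Gieseker stable sheaves on $X$, and
$P=\EE$ is a universal sheaf. The sheaves may have support of any dimension. The
Kodaira-Spencer map $T_yY\to\Ext^1(\EE_y,\EE_y)$ is bijective, and it is the
degree one part of \eqref{eq:ext} (see \cite{Br}).

\begin{thm}\label{t:mukai}
Suppose that $\dim X=\dim Y=n\leq4$, that $\omega_X$ is trivial and that $Y$ is
Calabi-Yau. Then the following are equivalent.
\begin{enumerate}
\item $\EE$ gives an equivalence $D(Y)\to D(X)$.
\item For at least one $y\in Y$, the algebra $\Ext^*(\EE_y,\EE_y)$ is generated
by $\Ext^1(\EE_y,\EE_y)$.
\item $\chi(\EE_y,\EE_y)=0$ and $\Psi^H(\sigma_X)\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
It is clear that (1) implies (2) and (3). We first check that each of (2) and
(3) implies that $\Phi$ is faithful and that $\chi(\EE_y,\EE_y)=0$. Note that
this number is independent of $y$. For (3) we need only quote
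Lemma~\ref{l:split}.

Given (2), the algebra homomorphism $\bigwedge^*T_yY\to\Ext^*(\EE_y,\EE_y)$ is
surjective. Since $\Ext^n(\EE_y,\EE_y)\neq0$, its kernel does not contain
$\bigwedge^nT_yY$. Every non-zero ideal of an exterior algebra contains the top
power, and so the map is bijective. Hence $\chi(\EE_y,\EE_y)=0$, and $\Phi$ is
faithful by Proposition~\ref{p:defect}(iii).

Now let $y$ be arbitrary and put $e_i=\dim\Ext^i(\EE_y,\EE_y)$. Stability, the
smoothness of $Y$ and Serre duality give $e_0=e_n=1$ and $e_1=e_{n-1}=n$. When
$n=4$, the vanishing of $\chi$ gives $e_2=6$. So $e_i=\binom ni$ for all $i$.
The map $\bigwedge^*T_yY\to\Ext^*(\EE_y,\EE_y)$ is injective because $\Phi$ is
faithful, and so it is bijective. Thus $\Phi$ is of local type. As $\EE$ is
separating, Theorem~\ref{t:inversion} gives (1).
\end{proof}

\begin{cor}
Suppose that these conditions hold and that $\EE$ is also flat over $X$, for
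example locally free. Then $\EE$ is strongly bi-universal.
\end{cor}
\begin{proof}
The kernel $\EE$ also gives an equivalence $D(X)\to D(Y)$. So the sheaves
$\EE_x$ are simple and mutually orthogonal, and their Kodaira-Spencer maps are
bijective. Hence $X$ is a fine moduli space for them.
\end{proof}

\begin{remark}
Apart from the Kodaira-Spencer isomorphism, the proof of Theorem~\ref{t:mukai}
uses only that the family is separating and that its members are simple, with no
negative self-extensions. It therefore applies unchanged to moduli of Bridgeland
stable objects.
\end{remark}

\section{Examples}
\begin{example}
If $\pi:Y\to X$ is a finite \'etale covering, then $\Phi=\pi_*$ is of local type
and its degree is the degree of $\pi$. Here $W$ is the complement of the
diagonal in $Y\times_XY$. Free quotients of the Fermat quintic show that the
hypothesis on the objects $P_y$ in Theorem~\ref{t:generic} cannot be omitted.
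\end{example}

\begin{example}\label{e:counter}
The next example shows that it is not enough in Theorems~\ref{t:generic},
\ref{t:inversion}(i) and \ref{t:mukai} for $Y$ to have trivial canonical bundle.
Let $E$ and $F$ be elliptic curves and let $t\in F$ have order four. The
automorphism
$$g(a,b,c)=(-b,a,c+t)$$
of $T=E\times E\times F$ generates a group of order four which acts freely and
preserves the holomorphic 3-form. Put $X=T/\langle g\rangle$ and
$X'=T/\langle g^2\rangle$. Let $\pi:X'\to X$ be the double covering and $\iota$
its involution. Forgetting $a$ makes $X'$ a smooth family of elliptic curves,
with a section, over a quotient $B$ of $E\times F$. Let $Y\cong X'$ be the dual
family and let $\Theta:D(Y)\to D(X')$ be the relative Mukai transform, which is
an equivalence \cite{Muk3}. Set $\Phi=\pi_*\Theta$. Then
$$\Ext^*(P_y,P_{y'})=\Ext^*(\OO_y,\OO_{y'})\oplus
\Ext^*(\iota^*\Theta\OO_y,\Theta\OO_{y'}).$$

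A fibre $C$ of $X'\to B$ lies over a single point of $F/\langle2t\rangle$, and
$\iota$ moves that point. So $C\cap\iota C=\emptyset$. Hence $\Phi$ is of local
type, and the $P_y$ are the line bundles of degree zero on the smooth curves
$\pi(C)$. They are stable. They are pairwise non-isomorphic because $\iota C$ is
never a fibre. Thus $Y$ is an open subspace of the moduli space $\Spl(X)$ of
simple sheaves.

It is also closed. A limit of the $P_y$ has one of the curves $\pi(C)$ as its
fundamental cycle. If it is simple then it has no subsheaf $\OO_x$, since
$\OO_x$ would also be a quotient and this would give a non-scalar endomorphism.
So the limit is a line bundle on $\pi(C)$, necessarily of degree zero.

We have shown that $Y$ is a smooth projective three-dimensional component of
$\Spl(X)$, with a universal sheaf and with trivial canonical bundle.
Nevertheless, $\Phi\Psi=\pi_*\pi^*$, and so $\Phi$ has degree two. For each
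$x\in X$ the complex $\Psi(\OO_x)=\Theta^{-1}\pi^*\OO_x$ is decomposable, so that
$P|_{\{x\}\times Y}$ is not simple. This disproves \cite[Conjecture 8.3]{Mac}.
Taking products with an abelian variety gives examples in every dimension
$n\geq3$.
\end{example}

\section{Two Applications}\label{s:applics}
In a family of kernels, being an equivalence is an open condition. Our first
application shows that for smooth moduli spaces it is also closed.

\begin{thm}
Let $\mathcal X$ and $\mathcal Y$ be smooth and projective over a connected
variety $S$, and let $\EE$ be a sheaf on $\mathcal X\times_S\mathcal Y$ which is
flat over $\mathcal Y$. Suppose that, for every $s\in S$, the fibres $X_s$ and
$Y_s$ are Calabi-Yau fourfolds and $\EE_s$ identifies $Y_s$ with a component of
the moduli scheme of stable sheaves on $X_s$. If $\EE_s$ gives an equivalence
for one $s$, then it does so for every $s$.
\end{thm}
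\begin{proof}
The class $v(\EE_s)$ is locally constant. So $\Psi_s^H$ is invertible for every
$s$, and the Euler characteristic in Theorem~\ref{t:mukai}(3) is always zero.
\end{proof}

Our second application is to fibrations. We make no assumption about flatness or
about the singular fibres, and the fibres may have dimension three. In
particular, the bound on the dimension of the fibre product used in \cite{BM} is
not required.

\begin{thm}
Let $X$, $Y$ and $\EE$ be as in Theorem~\ref{t:mukai}, with $n=4$. Let $f:X\to B$
be a surjective morphism of projective varieties, and let $b$ be a smooth point
of $B$ over which $f$ is smooth, with fibre $A$. Suppose that one of the sheaves
$\EE_y$ is a vector bundle $G$ on $A$, and that either\\
{\rm(i)} $A$ is an abelian variety and $G$ is a line bundle, or\\
{\rm(ii)} $A$ is a K3 or abelian surface and $\chi_A(G,G)=0$.\\
Then $\EE$ gives an equivalence $D(Y)\to D(X)$.
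\end{thm}
\begin{proof}
In both cases $\Ext^*_A(G,G)$ is generated by $\Ext^1_A(G,G)$, which has
dimension $\dim A$. In case (ii) this follows from the simplicity of $G$ and
Serre duality. The normal bundle of $A$ is $T_bB\otimes\OO_A$, and so the
local-to-global spectral sequence takes the form
$$E_2^{p,q}=\Ext^p_A(G,G)\otimes{\textstyle\bigwedge^q}T_bB
\ \Longrightarrow\ \Ext^{p+q}_X(G,G).$$
It is multiplicative, and $E_2$ is generated by its part of total degree one,
which has dimension four. Since $\dim\Ext^1_X(G,G)=\dim Y=4$, all of these
generators survive. So the spectral sequence degenerates and $\Ext^*_X(G,G)$ is
generated in degree one. Now apply Theorem~\ref{t:mukai}.
\end{proof}

\section{Discussion}
For a separating family of local type with Calabi-Yau parameter space, we have
confined the failure of orthogonality to a set $W\subset Z\times Z$ which avoids
the diagonal and whose components have dimensions between $n+2$ and $2n-2$. In
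dimension four these bounds coincide. The upper bound then forces the class of
the defect to vanish, while the lower bound prevents this. For $n\geq5$ the
defect could have several cohomology sheaves whose classes cancel, and our
arguments do not exclude it.

\begin{problem}
Does Theorem~\ref{t:inversion} hold in every dimension, with no condition on the
Betti numbers?
\end{problem}

We have placed the Calabi-Yau hypothesis on $Y$, although in practice it is $X$
which is given. In Example~\ref{e:counter} the degree is accounted for by an
\'etale covering of $X$. This suggests a second question.

\begin{problem}
Suppose that $X$ is Calabi-Yau and simply connected, that $\Phi$ is of local
type and that $P$ is separating. Must $Y$ be Calabi-Yau?
\end{problem}

\end{document}
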